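# The anytime capacity region of the power-limited Gaussian channel without feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracking an unstable linear process over a noisy link takes one bit stream per unstable mode, each with its own rate and anytime reliability. This paper determines which rates and reliabilities can be supported together by the white Gaussian noise channel with unrestricted bandwidth and no feedback. The answer holds for any number of streams and at all rates, and is read off a convex hull. Necessity is proved by a stochastic construction that splits an arbitrary code into orthogonal layers. Sufficiency is proved with nested tree codes.

The same region is exact for block codes with unequal error protection. Consequences include the exact power needed to track several unstable modes, the optimal exponent for analog parameter transmission for every moment and dimension, and the limiting region for very noisy discrete memoryless channels.

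## I. Introduction

Shannon's theorem puts one price on all information. On the white Gaussian noise channel with unrestricted bandwidth, every nat costs the same energy, whatever it will be used for.

Sahai and Mitter [1] showed that rate alone does not describe what an unstable system needs. Bounding the $\eta$-th moment of a mode with gain $\lambda$ takes a stream of rate $\ln\lambda$. In addition, the error probability of each bit must decay with its age at exponential rate $\eta\ln\lambda$. They called this second quantity the *anytime reliability*. A system with several modes needs several reliabilities at once, so the channel must be described by a region [2]. If the encoder learns the channel outputs, directly or through the controlled plant, the relevant region is the one with feedback. If the process is only being tracked, it is the one without feedback [3].

These equivalences leave the region itself to be computed. Without feedback, exact results have concerned a single stream at high rates. There, random tree codes meet a sphere-packing bound [4]–[6]. For the Gaussian channel with unrestricted bandwidth, Sahai [7] gave a sequential orthogonal code and proved it optimal at high rates. The recent explicit tree codes of Dittmer and Ostrovsky [8] and Wang [9] address construction rather than the optimal tradeoff.

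Two older problems contain the same difficulty.

- *Unequal error protection for block codes.* Superposition coding gives achievable exponents [10], and endpoints such as the behavior at capacity are known [11]. To the author's knowledge, the full tradeoff has not been determined for this channel.
- *Transmission of an analog parameter* [12], whose digits need different degrees of protection. Burnashev [13] proved that quantization followed by orthogonal signaling gives the best exponent for a scalar parameter when $\eta\ge2$. For smaller moments his bounds leave a gap; see [14].

This paper solves all three problems for the Gaussian channel with unrestricted bandwidth. Burnashev's theorem already implies the single-stream converse when the reliability is at least twice the rate. That case, which includes scalar mean-square tracking, is not claimed as new.

The main new step is the converse. It uses familiar tools: change of measure as in Haroutunian [15], Duncan's relation between information and causal estimation error [16], a posterior driven by Brownian motion as in Eldan's stochastic localization [17], and the two-codeword argument of [18]. What is added is a localization that runs at a different speed on each level of a hierarchy of messages.

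Section II defines the problem and the region. Section III proves necessity and Section IV proves sufficiency. Section V gives the implications, and Section VI states what remains open.

## II. Problem definition and basic challenges

### A. The communication problem

In slot $t=1,2,\ldots$ the encoder sends a real vector $x_t$ and the decoder receives
$$Y_t=x_t+Z_t,\qquad \|x_t\|^2\le 2C,$$
where the $Z_t$ are independent standard Gaussian vectors. The dimension of each slot is finite and is chosen by the designer. This is the signal-space form of the white Gaussian noise channel with unrestricted bandwidth, and $C$ is its Shannon capacity in nats per slot. There is no feedback. As in [1], common randomness is allowed.

There are $K$ independent streams of fair bits, with rates $R_k>0$ and reliabilities
$$\alpha_1\ge\cdots\ge\alpha_K>0.$$
Put $\alpha_{K+1}=0$ and $\delta_k=\alpha_k-\alpha_{k+1}$.

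**Definition 2.1.** Stream $k$ delivers $\lfloor R_kt/\ln2\rfloor$ bits by slot $t$, and $x_t$ may depend on the bits delivered so far. The pair $(R,\alpha)$ is *anytime-achievable* if there are a code and a constant $\kappa$ with the following property. For all $k,t,d$, the probability that the decoder at slot $t$ is wrong about some bit that stream $k$ delivered by slot $t-d$ is at most $\kappa e^{-\alpha_kd}$.

**Definition 2.2.** The pair $(R,\alpha)$ is *block-achievable* if, along a sequence $T\to\infty$, there are $T$-slot codes for $K$ messages known in advance, in which message $k$ has $R_kT+o(T)$ nats and error probability at most $e^{-\alpha_kT+o(T)}$.

### B. The region

For one message, the classical reliability function [19] says that rate $r$ and block exponent $e$ require capacity
$$c(r,e)=\begin{cases}(\sqrt r+\sqrt e)^2,& e\le r,\\ 2(r+e),& e\ge r.\end{cases}$$

For $K$ streams, plot the points
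$$P_{K+1}=(0,0),\qquad P_k=(R_k+\cdots+R_K,\ \alpha_k),\quad 1\le k\le K.$$
Take their lower convex hull, which is a polygonal path from $P_{K+1}$ to $P_1$, and define
$$\Gamma(R,\alpha)=\sum_{\text{edges of the hull}}c(\text{run},\text{rise}).\tag{1}$$

The main result is that $C\ge\Gamma(R,\alpha)$ is necessary and $C>\Gamma(R,\alpha)$ is sufficient, in both the anytime and the block sense.

The function $\Gamma$ is continuous and homogeneous of degree one. Assign stream $k$ to the edge that spans the horizontal interval from $P_{k+1}$ to $P_k$, and put
$$\rho_k=\min\{1,\sqrt{\text{slope of that edge}}\}.$$

**Lemma 2.1.** These numbers satisfy $1\ge\rho_1\ge\cdots\ge\rho_K>0$ and
$$\sum_{j\ge k}\rho_j^2R_j\le\alpha_k\quad\text{for every }k.\tag{2}$$
Moreover,
$$\Gamma=\sum_k(1+\rho_k)\Big(R_k+\frac{\delta_k}{\rho_k}\Big)=2\alpha_1+\sum_k(1+2\rho_k-\rho_k^2)R_k.\tag{3}$$

*Proof:* The slopes are positive and increase from left to right, which gives the ordering. The left side of (2) is at most the height of the hull below $P_k$.

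On an edge with run $r$ and rise $e$, the streams share one value $\rho$, their rates sum to $r$, and their $\delta_k$ sum to $e$. Whether $\rho=\sqrt{e/r}$ or $\rho=1$,
$$c(r,e)=(1+\rho)(r+e/\rho)=2e+(1+2\rho-\rho^2)r.$$
Summing over the edges gives (3). $\square$

### C. Why single-stream results are inadequate

**Example 2.1.** Let $R=(1,16)$ and $\alpha=(5,1)$. Protecting all bits equally takes $c(17,5)\approx40.4$. Two separate codes take $c(1,5)+c(16,1)=37$. The classical converse, applied to any subset of the messages, demands only $c(17,1)\approx26.2$. The true requirement is
$$\Gamma=c(16,1)+c(1,4)=35.$$

A converse for error exponents must find a misbehavior of the channel that is not too unlikely and that makes decoding fail. Counting information shows only that *some* bit fails, and it may be the least protected one. For a superposition code, one could attenuate each layer by a different amount. An arbitrary code has no layers, so the proof has to create them.

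## III. Necessity

**Theorem 3.1.** If $(R,\alpha)$ is anytime-achievable or block-achievable, then $C\ge\Gamma(R,\alpha)$. This remains true when the power constraint is imposed only on the average over time, messages and common randomness.

Both cases follow from one inequality. It is stated in Section III-A, proved in Sections III-B to III-D, and applied in Section III-E.

### A. An energy inequality

Consider a sequence of codes indexed by $N\to\infty$. Each sends a message $V=(V_0,\ldots,V_J)$ in $T$ slots, with $J$ fixed. The *layers* $V_j$ are independent, and $V_j$ is uniform on $e^{L_j}$ values. Assume that $L_0\to\infty$, that every $L_j=O(N)$, and that
$$A:=\tfrac12E\sum_{t\le T}\|x_t\|^2=O(N).$$
Layer $j$ is *born* at slot $b_j$, meaning that $x_t$ does not depend on $V_j$ for $t<b_j$.

**Lemma 3.1.** Fix $\gamma_1,\ldots,\gamma_J>0$, a number $\epsilon>0$ and a set $\mathcal G\subseteq\{1,\ldots,J\}$. Suppose that each $k\in\mathcal G$ has a deadline $t_k\le T$ at which $V_k$ is decoded with error probability
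$$p_k\le e^{-S_k-\epsilon N},\qquad S_k=\sum_{j\ge k:\ b_j\le t_k}\gamma_j^2L_j.\tag{4}$$
Let $p_0$ be the error probability of any decoder for $V_0$ at slot $T$. Then
$$A\ge2\ln\frac1{p_0}+\sum_{k\in\mathcal G}(1+\gamma_k)^2L_k-2\sum_{j=1}^J\gamma_j^2L_j-o(N).\tag{5}$$

### B. Splitting a code into layers

The following construction is made for each value of the common randomness. Expectations average over that randomness, and entropies are conditioned on it.

Pad the $x_t$ with zeros to a common dimension, and write $x_\tau=x_{\lceil\tau\rceil}$ for real $\tau\in(0,T]$. Let $B$ be a standard Brownian motion of that dimension. Write $v^j=(v_0,\ldots,v_j)$ and
$$a_j=\frac1{1+\gamma_j},\qquad\text{so that}\quad\frac{1-a_j}{a_j}=\gamma_j.$$

For $1\le j\le J$, introduce processes $q_j(v^j)$ with initial value $e^{-L_j}$. Each will be the conditional probability of $v_j$ given $v^{j-1}$. From their current values define
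$$m_J(v)=x_\tau(v),\qquad m_{j-1}(v^{j-1})=\sum_{v_j}q_j(v^j)\,m_j(v^j),\qquad\Delta_j=m_j-m_{j-1},$$
$$g_j=\sum_{i=1}^ja_i\Delta_i,\qquad dB^j=dB-g_j\,d\tau,\qquad B^0=B.$$
The quantities $\Delta_j$, $g_j$ and $B^j$ depend on $v$ only through $v^j$. Let the $q_j$ evolve by
$$dq_j=a_jq_j\,\langle\Delta_j,dB^{j-1}\rangle.\tag{6}$$

This is a finite system whose coefficients are polynomials in $q$ within each slot. It therefore has a unique strong solution up to explosion. Each $q_j$ is a stochastic exponential, so it stays positive. Since
$$\sum_{v_j}q_j\Delta_j=\Big(1-\sum_{v_j}q_j\Big)m_{j-1},$$
the defect $1-\sum_{v_j}q_j$ solves a homogeneous linear equation started at zero, and stays zero. Thus the $q_j$ remain probabilities, there is no explosion, and all the $m_j$ are bounded.

Before layer $j$ is born, the system is invariant under permutations of the values of $v_j$. By uniqueness its solution is invariant too. Hence
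$$\Delta_j=0\quad\text{for }\tau\le b_j-1.\tag{7}$$

Now define an auxiliary law $Q$. Draw $B$, and independently draw $V_0$ uniformly. Then draw $V_1,\ldots,V_J$ in turn using the conditional probabilities $q_j$ at time $T$. From here on, processes are evaluated at $v=V$ and expectations are under $Q$.

*1) The law of the message.* Applying Itô's formula to (6) and summing over the layers gives
$$d\ln(q_1\cdots q_j)=\langle g_j,dB\rangle-\tfrac12\|g_j\|^2d\tau.$$
So $q_1\cdots q_j$ is its initial value times a Girsanov martingale with bounded drift. It follows that:

- $V$ is uniform under $Q$.
- Given $V^j$, the process $B^j$ is a standard Brownian motion.
- Given $V_0$ and the path of $B$ up to $\tau$, the remaining layers have law $q_1\cdots q_J$ evaluated at time $\tau$.

*2) Energy.* By the last property, $m_j$ is the conditional mean of $x_\tau$ given $V^j$ and the path up to $\tau$. Thus $m_0,\Delta_1,\ldots,\Delta_J$ are orthogonal in expectation and sum to $x_\tau$. Define the random energies
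$$A_0=\tfrac12\int_0^T\|m_0\|^2d\tau,\qquad A_j=\tfrac12\int_0^T\|\Delta_j\|^2d\tau.$$
Then
$$\sum_{j=0}^JE A_j=A.\tag{8}$$

*3) Cross terms.* Call a random variable *negligible* if its mean absolute value is $O(\sqrt N)$. Fix $t\le T$. For $i\le l$, condition on $V^l$ and apply the Itô isometry. This shows that
$$\int_0^t\langle\Delta_i,dB^l\rangle$$
has mean zero and second moment at most $2A$, so it is negligible. For $i<l$,
$$a_l\int_0^t\langle\Delta_i,\Delta_l\rangle\,d\tau=\int_0^t\langle\Delta_i,dB^{l-1}\rangle-\int_0^t\langle\Delta_i,dB^l\rangle\tag{9}$$
is therefore negligible as well. The layers are thus nearly orthogonal along typical paths, and not just in expectation.

*4) Information.* Equation (6) also gives
$$L_j+\ln q_j\big|_{\tau=T}=a_j^2A_j+a_j\int_0^T\langle\Delta_j,dB^j\rangle.$$
Since $q_j\le1$,
$$(1-a_j)^2A_j\le\gamma_j^2L_j+\text{negligible}.\tag{10}$$
Taking expectations instead gives
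$$a_j^2\,EA_j=L_j-H(V_j\mid V^{j-1},B).\tag{11}$$

*5) Counterfeit outputs.* Let $h$ be a bounded process that, given $V$, is adapted to $B$. Define
$$\widetilde Y_t=\int_{t-1}^t\big((x_\tau-h_\tau)\,d\tau+dB^J\big),\qquad
\Lambda_t=\tfrac12\int_0^t\|h\|^2d\tau-\int_0^t\langle h,dB^J\rangle.$$
Under $e^{-\Lambda_t}Q$, Girsanov's theorem makes $B^J-\int h\,d\tau$ a Brownian motion on $[0,t]$ given $V$. So under this measure $(V,\widetilde Y_1,\ldots,\widetilde Y_t)$ has the law of the real message and channel outputs. The real error probability of any decoder at slot $t$ is therefore
$$p=E\big[e^{-\Lambda_t}\,\mathbf 1\{\text{the decoder errs on }\widetilde Y\}\big].\tag{12}$$

### C. A protected layer consumes energy

Fix $k\in\mathcal G$ and take $h=\sum_{j\ge k}(1-a_j)\Delta_j$. Then
$$(x_\tau-h_\tau)\,d\tau+dB^J=m_{k-1}\,d\tau+dB^{k-1}.$$
So the counterfeit output is a function of $V^{k-1}$ and $B$ alone.

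Expand $\Lambda_{t_k}$. The stochastic integral and the cross terms are negligible. Layers born after $t_k$ contribute nothing by (7), and the others are bounded by (10). Hence
$$\Lambda_{t_k}\le S_k+\text{negligible}.$$
By (12), (4) and Markov's inequality,
$$Q(\text{error on }\widetilde Y)\le Q\big(\Lambda_{t_k}>S_k+\tfrac{\epsilon N}2\big)+p_k\,e^{S_k+\epsilon N/2}\longrightarrow0.$$
Thus $V_k$ can be recovered from $(V^{k-1},B)$ with vanishing error probability. Fano's inequality gives $H(V_k\mid V^{k-1},B)=o(N)$, and (11) becomes
$$EA_k=(1+\gamma_k)^2L_k-o(N).\tag{13}$$

### D. The remaining energy must protect the top layer

Let $M=e^{L_0}$. Given everything else, draw $V_0'$ uniformly from the $M-1$ values other than $V_0$. The ordered pair $(V_0,V_0')$ is independent of $B$, and $B^l$ is still a Brownian motion given $(V^l,V_0')$. So (12) also holds for processes $h$ that depend on $V_0'$.

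Put
$$\Delta_0=\tfrac12\big(m_0(V_0)-m_0(V_0')\big),\qquad D=\tfrac12\int_0^T\|\Delta_0\|^2d\tau.$$
For any $M$ vectors, $\sum_{v,v'}\|m_v-m_{v'}\|^2\le2M\sum_v\|m_v\|^2$. Applying this given $B$ yields
$$ED\le\frac{M}{2(M-1)}\,EA_0=\tfrac12EA_0+o(N).\tag{14}$$

Take $h=\Delta_0+\sum_{j\ge1}(1-a_j)\Delta_j$. Then
$$(x_\tau-h_\tau)\,d\tau+dB^J=\tfrac12\big(m_0(V_0)+m_0(V_0')\big)d\tau+dB.$$
The argument for (9) applies with $i=0$. Together with (10), it gives
$$\Lambda_T\le D+\sum_{j=1}^J\gamma_j^2L_j+\xi,$$
where $\xi\ge0$ is negligible.

Both $\widetilde Y$ and $D$ depend only on $B$ and the *unordered* pair $\{V_0,V_0'\}$. Given these, the two orderings are equally likely, and the decoder for $V_0$ errs under at least one. Select one such ordering by a fixed rule, and let $F$ be the event that it occurs. Then
$$Q(F)=\tfrac12,\qquad E[D\mid F]=ED,\qquad E[\xi\mid F]\le2E\xi.$$
By (12) and Jensen's inequality,
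$$p_0\ge\tfrac12\exp\Big(-ED-\sum_{j=1}^J\gamma_j^2L_j-O(\sqrt N)\Big).$$
Combining this with (14),
$$EA_0\ge2\ln\frac1{p_0}-2\sum_{j=1}^J\gamma_j^2L_j-o(N).\tag{15}$$
Substituting (13) and (15) into (8) proves Lemma 3.1. $\square$

### E. Proof of Theorem 3.1

Fix $0<s<1$. Every layer taken from stream $k$ is given the parameter $\gamma=s\rho_k$.

*1) Block codes.* Take $N=T$. Let $V_0$ be the first $\lceil\sqrt T\rceil$ bits of message 1, let $V_1$ be the rest of it, and let $V_k$ be message $k$ for $k\ge2$. All deadlines equal $T$.

By (2), $S_k\le s^2\alpha_kT+o(T)$. So (4) holds for every $k\ge1$, with some $\epsilon>0$ and all large $T$. Lemma 3.1 gives
$$C\ge2\alpha_1+\sum_k\big((1+s\rho_k)^2-2s^2\rho_k^2\big)R_k.\tag{16}$$
As $s\uparrow1$, the right side tends to $\Gamma$ by (3).

*2) Anytime codes.* Here the layers must be ordered so that a weakly protected stream is never charged in (4) for a strongly protected one. This is done by giving the streams very different deadlines.

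Choose positive integers $d_K,d_{K-1},\ldots,d_1$, in that order, so that
$$s^2\sum_{j\ge k}(d_j+1)<d_k\quad\text{for every }k.\tag{17}$$
Put $o_1=0$ and $o_k=o_{k-1}+d_k+1$ for $k\ge2$.

Fix a large $n$ and run the code for $n$ frames of $N$ slots. Layer $(k,i)$ consists of the bits delivered by stream $k$ in frame $i$. It has $R_kN+O(1)$ nats and is born at the start of that frame. Order the layers by increasing $i+o_k$, breaking ties by $k$. The first is $(1,1)$, and it serves as $V_0$.

Let $\mathcal G$ contain every other layer with $i+d_k\le n$. Its deadline is the end of frame $i+d_k$, where its error probability is at most $\kappa e^{-\alpha_kd_kN}$.

A layer $(j,i')$ contributes to $S_{(k,i)}$ only if
$$i+o_k-o_j\le i'\le i+d_k.$$
For $j<k$ this range is empty. For $j\ge k$ it contains at most $\sum_{l\ge k}(d_l+1)$ frames. By (2),
$$S_{(k,i)}\le s^2\alpha_kN\sum_{l\ge k}(d_l+1)+O(1).$$
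So (17) implies (4), with some $\epsilon>0$ and all large $N$.

Finally, $p_0\le\kappa e^{-\alpha_1(n-1)N}$. Apply Lemma 3.1, divide by $N$ and let $N\to\infty$:
$$nC\ge2\alpha_1(n-1)+\sum_k(n-d_k-1)(1+s\rho_k)^2R_k-2n\sum_ks^2\rho_k^2R_k.$$
Dividing by $n$ and letting $n\to\infty$ gives (16) again. Only the average energy was used in either case. $\square$

## IV. Sufficiency

The construction works for any memoryless channel $p(y|x)$. Fix an input distribution $P$, with Gallager function
$$E_0(\rho)=-\ln\sum_y\Big(\sum_xP(x)\,p(y|x)^{1/(1+\rho)}\Big)^{1+\rho}.$$
For continuous outputs the outer sum is an integral. The code is nested as in superposition coding [10], and the analysis iterates Gallager's bound [19].

**Lemma 4.1.** Measure rates and reliabilities per channel use, and let $1\ge\rho_1\ge\cdots\ge\rho_K>0$. If
$$\sum_k\frac{\rho_kR_k+\delta_k}{E_0(\rho_k)}<1,\tag{18}$$
then $(R,\alpha)$ is anytime-achievable and block-achievable. The error bounds hold for every realization of the messages.

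### A. Encoder and decoder

Group the channel uses into frames, and now measure $R_k$, $\alpha_k$ and $\delta_k$ per frame. By (18), a long enough frame can be divided into $K$ *lanes* of $\nu_k$ uses each, so that
$$\nu_kE_0(\rho_k)\ge\rho_kR_k+\delta_k+1.\tag{19}$$
Encoding and decoding only at frame boundaries changes nothing but the constant $\kappa$.

In frame $t$, the *index* of lane $k$ is the entire history of streams $1,\ldots,k$. For every lane, frame and index, common randomness supplies an independent word with law $P^{\nu_k}$. The encoder sends the words of the true indices.

After each frame, the decoder chooses the candidate history that maximizes the weighted likelihood
$$\prod_k\big(\text{likelihood of all outputs of lane }k\big)^{\beta_k},\qquad\beta_k=\frac{\rho_k}{1+\rho_k}.$$

### B. Probability of error

*Proof of Lemma 4.1:* For a candidate history, let $\ell_k$ be the number of frames in which its lane-$k$ index is wrong. These are the last $\ell_k$ frames, and $\ell_1\le\cdots\le\ell_K$. Fix such a profile $\ell$. Given the candidate's first $k-1$ streams, there are at most $2e^{R_k\ell_k}$ choices for stream $k$.

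Condition on the transmitted words and the channel outputs. Let $G_k$ be a candidate's lane-$k$ likelihood over the last $\ell_k$ frames, raised to the power $\beta_k$. Its conditional law is the same for every candidate with profile $\ell$, and different lanes are independent. Let $z_k$ be its conditional $L^{1/\rho_k}$ norm.

Put $F_{K+1}=1$. Let $F_k$ be the maximum of $G_kF_{k+1}$ over the choices for stream $k$, with the earlier streams fixed. Bounding a maximum by a sum, and using independence,
$$\|F_k\|_{1/\rho_k}\le(2e^{R_k\ell_k})^{\rho_k}\,z_k\,\max\|F_{k+1}\|_{1/\rho_k}.$$
For $k<K$, the inequality $\rho_{k+1}\le\rho_k$ gives $\|F_{k+1}\|_{1/\rho_k}\le\|F_{k+1}\|_{1/\rho_{k+1}}$. Iterating, and using $\rho_1\le1$, bounds the conditional mean of $F_1$ by
$$2^K\prod_ke^{\rho_kR_k\ell_k}z_k.$$

A candidate with this profile can be chosen only if $F_1$ is at least the corresponding weighted likelihood of the true words. Apply Markov's inequality and remove the conditioning. Because $1-\beta_k=\beta_k/\rho_k=1/(1+\rho_k)$, each channel use involved in lane $k$ contributes the factor
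$$\sum_{x,y}P(x)\,p(y|x)^{1-\beta_k}\Big(\sum_{x'}P(x')\,p(y|x')^{\beta_k/\rho_k}\Big)^{\rho_k}=e^{-E_0(\rho_k)}.$$
By (19), the decoder chooses profile $\ell$ with probability at most
$$2^K\exp\Big(-\sum_k(\delta_k+1)\ell_k\Big).$$

An error in stream $k$ that is at least $d$ frames old forces $\ell_j\ge d$ for all $j\ge k$. Since $\sum_{j\ge k}\delta_j=\alpha_k$, summing over such profiles gives at most
$$2^K(1-e^{-1})^{-K}e^{-\alpha_kd}.$$

For a block code, deliver all the bits before the first frame. Each $\ell_k$ is then zero or the whole block length, and the same calculation applies. $\square$

### C. The Gaussian channel

**Theorem 4.1.** If $C>\Gamma(R,\alpha)$, then $(R,\alpha)$ is anytime-achievable and block-achievable, uniformly over the messages. A fixed finite bandwidth and antipodal inputs suffice.

*Proof:* Use $\nu$ dimensions per slot, with equiprobable inputs $\pm\sigma$ and $\nu\sigma^2=2C$. For standard Gaussian $Z$,
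$$e^{-E_0(\rho)}=e^{-\sigma^2/2}\,E\cosh^{1+\rho}\Big(\frac{\sigma Z}{1+\rho}\Big)=1-\frac{\rho}{1+\rho}\cdot\frac{\sigma^2}2+O(\sigma^4).$$
So $\nu E_0(\rho)\to C\rho/(1+\rho)$ as $\nu\to\infty$. With the $\rho_k$ of Lemma 2.1, the left side of (18) tends to $\Gamma/C<1$ by (3). $\square$

## V. Implications

### A. Tracking an unstable process

Consider $K$ modes
$$X_{k,t+1}=\lambda_kX_{k,t}+W_{k,t},\qquad X_{k,0}=0,\qquad|W_{k,t}|\le\Omega/2,$$
with $\lambda_1\ge\cdots\ge\lambda_K>1$ and $\Omega>0$. The encoder observes the state causally. The process is *$\eta$-trackable* if the receiver can form causal estimates with $E\|X_t-\widehat X_t\|^\eta$ bounded uniformly over time and over disturbance sequences.

**Corollary 5.1.** Let $R_k=\ln\lambda_k$ and $\alpha_k=\eta\ln\lambda_k$. The process is $\eta$-trackable if $C>\Gamma(R,\alpha)$, and it is not if $C<\Gamma(R,\alpha)$.

*Proof:* Apply two constructions of [1] to each mode.

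First, by [1, Sec. III-B], a bit stream of any rate below $\ln\lambda$ can be mapped causally into admissible disturbances. Two streams that differ in a bit delivered by time $t-d$ then give states at time $t$ that are at least a constant times $\lambda^d$ apart. By Markov's inequality, a tracker followed by nearest-point decoding is an anytime code for $(1-\epsilon)(R,\alpha)$. Theorem 3.1 and homogeneity give $C\ge(1-\epsilon)\Gamma$ for every $\epsilon\in(0,1)$.

Second, by [1, Secs. IV-B to IV-D], the state can be encoded causally at any rate above $\ln\lambda$. The reconstruction at time $t$ errs by at most a constant times $\lambda^d$ whenever the bits delivered by time $t-d$ are correct. If $C>\Gamma$, Theorem 4.1 provides a code for $(1+\epsilon)(R,\alpha)$ for some $\epsilon>0$. The $\eta$-th moment of the error in mode $k$ is then at most a constant times
$$\sum_{d\ge0}\lambda_k^{\eta d}\,\lambda_k^{-(1+\epsilon)\eta d}<\infty.\qquad\square$$

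One mode needs capacity $4\ln\lambda$ for a bounded first moment and $6\ln\lambda$ for a bounded second moment. Mean-square tracking of $K\ge2$ equal modes needs $(\sqrt K+\sqrt2)^2\ln\lambda$.

### B. The reliability margin cannot be reused

An anytime code runs below capacity, so one might hope to fill the margin with data that needs almost no protection. Add a stream of rate $R'$ and let its reliability tend to zero. The hull gains an initial edge that becomes horizontal, and the required capacity tends to
$$\Gamma(R,\alpha)+R'.$$
The extra stream therefore pays the full Shannon price, however large the margin is.

### C. Analog parameters

Let $\theta$ be uniform on $[0,1]^n$. A modulator sends a signal with $E\|x(\theta)\|^2\le2CT$, and the receiver forms an estimate $\widehat\theta$. Let $\varepsilon_\eta(T)$ be the infimum of $E\|\widehat\theta-\theta\|^\eta$ over all modulators and estimators.

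**Corollary 5.2.** For every $\eta>0$ and every $n\ge1$,
$$\lim_{T\to\infty}-\frac1T\ln\varepsilon_\eta(T)=\frac{\eta C}{c(n,\eta)}=
\begin{cases}\dfrac{\eta C}{(\sqrt n+\sqrt\eta)^2},&\eta\le n,\\[2ex]\dfrac{\eta C}{2(n+\eta)},&\eta\ge n.\end{cases}$$

*Proof:* Achievability is classical. Quantize each coordinate into about $e^{rT}$ cells, and send the result with a block code of rate $nr$ and exponent $\eta r$. This is possible when $r\,c(n,\eta)<C$.

Conversely, suppose that $E\|\widehat\theta-\theta\|^\eta\le e^{-\eta rT}$ along a sequence $T\to\infty$. Fix $K$, and put
$$r'=\frac r{K+1},\qquad M=2^{\lfloor r'T/\ln2\rfloor},\qquad b=2M.$$
Given independent uniform messages $u_1,\ldots,u_K\in\{0,\ldots,M-1\}^n$, feed the modulator
$$\theta=\zeta+\sum_{k=1}^K2u_kb^{-k}\pmod 1,$$
where $\zeta$ is uniform common randomness. Then $\theta$ is uniform. Given $\zeta$, only finitely many signals occur, so the model of Section II applies.

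Points with different prefixes $(u_1,\ldots,u_k)$ are at least $b^{-k}$ apart in the maximum metric on the torus. Nearest-point decoding therefore recovers $u_k$ unless $\|\widehat\theta-\theta\|\ge b^{-k}/2$. By Markov's inequality, message $k$ has rate $nr'$ and exponent $\eta r'(K+1-k)$.

The points $P_k$ are collinear, so Theorem 3.1 gives $C\ge Kr'\,c(n,\eta)$. Letting $K\to\infty$ gives $r\le C/c(n,\eta)$. $\square$

For $n=1$ and $\eta\ge2$, this recovers Burnashev's theorem [13], including the mean-square exponent $C/3$. It also shows that the optimal exponent is $C/4$ both for the mean absolute error of one parameter and for the mean-square error of two.

### D. Very noisy discrete channels

Consider a discrete memoryless channel with capacity $C>0$ and capacity-achieving output distribution $\mu$. Write
$$p(y|x)=\mu(y)\big(1+f_x(y)\big),$$
and suppose that $|f_x(y)|\le\epsilon\le\frac12$ for all $x,y$.

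**Corollary 5.3.** In both the anytime and the block sense, $(R,\alpha)$ is achievable if $\Gamma<(1-O(\epsilon))C$. It is achievable only if
$$\Gamma\le\frac{1+\epsilon}{1-\epsilon-\epsilon^2}\,C.$$

*Proof:* For the capacity-achieving input, the standard very-noisy expansion [19, Sec. 5.6] gives $E_0(\rho)=(1+O(\epsilon))C\rho/(1+\rho)$ on $(0,1]$. Sufficiency follows from Lemma 4.1.

For necessity, compare the channel with a Gaussian one in the less-noisy order [20]. Let $\|\cdot\|$ be the $L^2(\mu)$ norm. Let $G$ send the vector $\sigma f_x\in L^2(\mu)$ through standard Gaussian noise, where $\sigma^2=(1-\epsilon-\epsilon^2)^{-1}$. Since
$$C\ge D\big(p(\cdot|x)\,\big\|\,\mu\big)\ge\frac{\|f_x\|^2}{2(1+\epsilon)},$$
each input of $G$ has squared norm at most $2\sigma^2(1+\epsilon)C$.

For a channel $U$, an input law $P$ and a perturbation $z$ of total mass zero, define
$$\mathcal H_U(P,z)=\int\frac{(zU)^2}{PU}.$$
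Put $f_z=\sum_xz(x)f_x$. Cauchy–Schwarz, applied to the centered component of the Gaussian output along $f_z$, gives
$$\mathcal H_G\ge\frac{\sigma^2\|f_z\|^2}{1+\sigma^2\epsilon^2}=\frac{\|f_z\|^2}{1-\epsilon}\ge\mathcal H_p.$$

The quantity $-\mathcal H_U$ is the second derivative of the mutual information $I(P,U)$ in the direction $z$. So $\mathcal H_G\ge\mathcal H_p$ is equivalent to concavity of $I(\cdot,G)-I(\cdot,p)$. That in turn is equivalent to $I(S;Y_G)\ge I(S;Y_p)$ for every Markov chain $S\to X\to Y$. This last property passes to product channels, by replacing one letter at a time and using the chain rule. Hence $\mathcal H_G\ge\mathcal H_p$ for any number of channel uses.

Fix a code, a value of the common randomness, and a message bit $S=\pm1$. Let $P$ be the law of the codeword, and let $z$ be half the difference of its two conditional laws given $S$. Then $1-\mathcal H$ is the minimum mean-square error of $S$, which lies between two and four times its minimum error probability.

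Every bit can therefore be decoded over $G$ with at most twice its original error probability. A union bound over bits preserves the anytime reliabilities and the block exponents. Theorem 3.1, applied to $G$, completes the proof. $\square$

## VI. Discussion

In the hierarchy of [1], communication problems are ordered by the channels that solve them. Among power-limited Gaussian channels without feedback, prioritized anytime communication and prioritized block communication turn out to be equally hard, apart from the boundary case $C=\Gamma$. Causal encoding and decoding at all delays cost no extra power.

The exact result is confined to the power-limited regime. At a fixed bandwidth, Theorem 3.1 and Lemma 4.1 give outer and inner bounds that meet only as the signal-to-noise ratio per dimension tends to zero. The region for a fixed band-limited channel, or for a general discrete memoryless channel, is not determined here. At low rates, even the single-message block exponent of such channels is not known in general. The converse also uses the absence of feedback essentially, because one signal $x_\tau$ must serve for all the counterfeit outputs.

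## References

[1] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: scalar systems," *IEEE Trans. Inform. Theory*, 2006. arXiv:cs/0601007.

[2] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part II: vector systems," arXiv preprint, 2006.

[3] A. Sahai and S. Mitter, "Source coding and channel requirements for unstable processes," arXiv preprint, 2006.

[4] M. S. Pinsker, "Bounds on the probability and of the number of correctable errors for nonblock codes," *Probl. Peredachi Inf.*, 1967.

[5] A. Sahai, "Why do block length and delay behave differently if feedback is present?" *IEEE Trans. Inform. Theory*, 2008. arXiv:cs/0610138.

[6] H. Palaiyanur and A. Sahai, "On Haroutunian's exponent for parallel channels and an application to fixed-delay codes without feedback," *IEEE Trans. Inform. Theory*, 2015.

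[7] A. Sahai, "Anytime coding on the infinite bandwidth AWGN channel: a sequential semi-orthogonal optimal code," arXiv preprint, 2006.

[8] S. Dittmer and R. Ostrovsky, "Explicit O(1) tree code," arXiv:2611.35200, 2026.

[9] H. Wang, "Explicit asymptotically good linear tree codes with efficient decoding," arXiv:2612.00857, 2026.

[10] Y. Kaspi and N. Merhav, "Error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inform. Theory*, 2011.

[11] S. Borade, B. Nakiboğlu and L. Zheng, "Unequal error protection: an information-theoretic perspective," *IEEE Trans. Inform. Theory*, 2009.

[12] J. Ziv and M. Zakai, "Some lower bounds on signal parameter estimation," *IEEE Trans. Inform. Theory*, 1969.

[13] M. V. Burnashev, "A new lower bound for the α-mean error of parameter transmission over the white Gaussian channel," *IEEE Trans. Inform. Theory*, 1984; and "On minimum attainable mean-square error in transmission of a parameter over a channel with white Gaussian noise," *Probl. Peredachi Inf.*, 1985.

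[14] N. Weinberger and N. Merhav, "Lower bounds on parameter modulation–estimation under bandwidth constraints," *IEEE Trans. Inform. Theory*, 2017.

[15] E. A. Haroutunian, "Lower bound for error probability in channels with feedback," *Probl. Peredachi Inf.*, 1977.

[16] T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.*, 1970.

[17] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, 2013.

[18] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels, I and II," *Information and Control*, 1967.

[19] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[20] A. Makur and Y. Polyanskiy, "Comparison of channels: criteria for domination by a symmetric channel," *IEEE Trans. Inform. Theory*, 2018.
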